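\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\n}{\mathbf n}
\newcommand{\cf}{\mathsf c}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{\bf Gelfand-Zetlin Integrals for the Hyperbolic Sutherland Model
with Three Species of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

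\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the Mellin-Barnes formula of Gerasimov, Kharchev and Lebedev for the
hyperbolic Sutherland wave function to the deformed model with up to three
species of particles. The inverse masses are any non-zero real numbers with sum
zero, and the number of particles of each species is arbitrary. The model of
type $\mathfrak{gl}(n|m)$ is a special case. The wave function is entire in the
spectral parameters and satisfies dual difference equations. We also prove an
inversion formula, which shows that these wave functions are complete.
\end{abstract}

\tableofcontents

\section{Introduction}

In 2002 Gerasimov, Kharchev and Lebedev \cite{GKL} wrote the wave functions of
the open Toda chain and of the hyperbolic Sutherland model as integrals over
Gelfand-Zetlin patterns with continuous entries. Their Sutherland formula
(\cite{GKL}, Theorem 5.2) comes from $GL(N,\RR)$ and holds for the coupling
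$g=1/2$. Kharchev and Khoroshkin \cite{KK} extended it to all $g>0$. Belousov,
Cherepanov, Derkachov and Khoroshkin \cite{BCDK} identified the integral with
the Heckman-Opdam function and with the Euler type integral of \cite{HR}. In
all these works the particles have equal masses.

The model also has integrable deformations with unequal masses. Chalykh, Feigin
and Veselov \cite{CFV} added one particle of a second species. Sergeev and
Veselov \cite{S,SV} allowed any number of such particles and related the system
to $\mathfrak{gl}(n|m)$. A third species was found, in the rational setting, by
Gaiotto and Rap\v c\'ak \cite{GR}; see also \cite{BC}. The known explicit
eigenfunctions include the super-Jack polynomials \cite{S} and the
Baker-Akhiezer functions for integer coupling and one extra particle
\cite{Ch,FV}. For related constructions with $q$-difference operators see
\cite{Z,FN}.

The purpose of this paper is to carry the Gelfand-Zetlin formula over to the
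whole three-species family, with continuous spectral parameters. We cover all
real values of the masses and all boundary conditions with positive exponents
at the collisions of like particles. Complex masses and negative exponents are
not considered. For one species the formula is that of \cite{GKL,KK}. To our
knowledge it is new already for two species.

The derivation in \cite{GKL,KK} rests on the commutation relations of
$\mathfrak{gl}(N)$, which are not available here. We prove the dual difference
equations first. The Schr\"odinger equation is then deduced from the poles of a
residue series in one spectral variable. This argument is modelled on
Zamolodchikov's recursion \cite{Zam} and on the uniqueness of Baker-Akhiezer
functions \cite{Ch}. For two species, kernels of the kind we use appear in
\cite{AHL}, and $q$-analogues of the operators in Lemma \ref{baxter} appear in
\cite{HLNR}.

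In section 2 we define the integral and derive difference relations for its
kernel. Section 3 deals with convergence, analytic continuation and the residue
series. The two main results are Theorem \ref{main} in section 4, which gives
the wave functions, and Theorem \ref{inv} in section 5, which gives their
completeness. In section 6 we find the eigenvalues of the higher Hamiltonians.

\section{Gelfand-Zetlin patterns with three species}
\subsection{The model and the dual operators}

Up to order and a common sign, three non-zero real numbers with sum zero are
\[
\om_1>0,\qquad \om_2>0,\qquad \om_0=-2\si,\qquad \si=\tfrac12(\om_1+\om_2).
\]
Put $\kappa=\om_0\om_1\om_2$. Take $N=n_0+n_1+n_2$ particles, the first $n_0$
of species 0, the next $n_1$ of species 1 and the last $n_2$ of species 2. Let
$s(a)$ be the species of particle $a$. We write $a\sim b$, and call $a,b$
{\it like}, if $s(a)=s(b)$. Set
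\[
\ep_a=\om_{s(a)},\qquad \ep_a'=2\si-\ep_a,\qquad
\si_{ab}=\tfrac12(\ep_a+\ep_b),\qquad z_a=\theta_ae^{x_a},
\]
where $\theta_a=\theta,1,-1$ for $s(a)=0,1,2$, and $\theta$ is any number of
modulus one. The phases only specify the horizontal line of the complex
$x$-plane on which each species is placed. The Hamiltonian and its eigenvalue
are
\begin{equation}\label{H}
H=\sum_{a=1}^N\ep_a\partial_{x_a}^2+\sum_{a<b}\frac{2\kappa}{\ep_a\ep_b}\,
\frac{z_az_b}{(z_a-z_b)^2},\qquad E(\la)=\sum_{a=1}^N\frac{\la_a^2}{\ep_a}.
\end{equation}
The exponents at a collision of two particles of species $s$ solve
$g(g-1)=-\kappa/\om_s^3$. The positive solutions are
\[
g_1=2\si/\om_1,\qquad g_2=2\si/\om_2,\qquad
g_0=\om_1/(2\si)\ \text{ or }\ \om_2/(2\si).
\]
Fix either value of $g_0$. With $d_{ab}=e^{(x_b-x_a)/2}(1-z_a/z_b)$, we look for
the wave function in the form
\begin{equation}\label{G}
\Psi_\la(x)=G(x)\psi_\la(x),\qquad
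G=\prod_{a<b,\ a\sim b}|d_{ab}|^{g_{s(a)}}
\prod_{a<b,\ a\not\sim b}d_{ab}^{\,2\si/\ep_a}.
\end{equation}
In the second product either the exponent is $-1$ or $d_{ab}>0$.

Write $\la_{ab}=\la_a-\la_b$ and $\mathbf 1=(1,\dots,1)$. Let $e_a$ be
{\it $\ep_a$ times} the $a$-th unit vector, and let $T_a$ be the shift
$\la\to\la+e_a$. Define
\[
\varphi_{ab}(u)=\frac{u+g_{s(a)}\ep_a}{u}\quad(a\sim b),\qquad
\varphi_{ab}(u)=\frac{u-\si_{ab}}{u+\ep_a-\si_{ab}}\quad(a\not\sim b),
\]
\[
V^\pm_a(\la)=\frac{\theta_a^{\pm1}}{\ep_a}\prod_{b\ne a}\varphi_{ab}(\pm\la_{ab}),
\qquad M^\pm=\sum_aV_a^\pm T_a^{\pm1},\qquad p_k=\sum_a\frac{z_a^k}{\ep_a}.
\]
We abbreviate $V_a=V_a^+$. Its poles are simple and lie on the hyperplanes
\[
\Pi_{ab}:\quad \la_a+\ep_a/2=\la_b+\ep_b/2 .
\]
The following properties will be proved together by induction on $N$.
\begin{itemize}
\item[(A)] $\psi_\la(x)$ is entire in $\la$, symmetric in like $\la_a$, and
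holomorphic in $x$ near $\RR^N$. One has
$\psi_{\la+\tau\mathbf 1}=e^{\tau\sum x_a/\ep_a}\psi_\la$. For $x$ in a compact
subset of $\RR^N$ and small $y\in\RR^N$,
\begin{equation}\label{growth}
|\psi_\la(x+iy)|\le C(1+|\la|)^Ce^{C|\Re\la|+C|y||\Im\la|}.
\end{equation}
\item[(B)] $M^\pm\psi_\la=p_{\pm1}\psi_\la$.
\item[(C)] $H\Psi_\la=E(\la)\Psi_\la$ away from the collisions $z_a=z_b$.
\end{itemize}

\subsection{The integral}

Consider two adjacent rows $\la\in\CC^N$ and $\g\in\CC^{N-1}$ of a pattern. The
$a$-th entry of either row has species $s(a)$. Let $m_s$ be the number of entries
of species $s$ in the lower row. Put
$h=\sum_a\la_a/\ep_a-\sum_c\g_c/\ep_c$ and
\begin{equation}\label{Ks}
K_s=\frac1{m_s!\,(|\om_s|\Gamma(g_s))^{m_s}}\;
\frac{\prod_{a,c}\Gamma\big(\frac{g_s}2+\frac{\la_a-\g_c}{\om_s}\big)
\Gamma\big(\frac{g_s}2-\frac{\la_a-\g_c}{\om_s}\big)}
{\prod_{a\ne a'}\Gamma\big(g_s+\frac{\la_{aa'}}{\om_s}\big)
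\prod_{c\ne c'}\Gamma\big(\frac{\g_{cc'}}{\om_s}\big)},
\end{equation}
where all indices are of species $s$.

The induction starts at $N=n_0$, with $\psi=1$ if $n_0=0$. Let $F(\mu;x)$ be the
Heckman-Opdam function of $\mathfrak{gl}(n_0)$ with coupling $g_0$ and
$F(\mu;0)=1$. Set
\begin{equation}\label{base}
\psi_\la(x)=F(\la/\om_0;x)\prod_{k=1}^{n_0}\frac{\Gamma(g_0)}{\Gamma(kg_0)}.
\end{equation}
For imaginary $\la$ this is the iterated integral of the kernels
$e^{hx_k}K_0$, $k\le n_0$, along the imaginary axes \cite{KK,BCDK}. For
$\om_1=\om_2$ it is, up to normalization and scaling of the variables, the
integral in Theorem 5.2 of \cite{GKL}. For the function (\ref{base}) properties
(A) and (C) are known from \cite{O} (the bound is Proposition 6.1 there), and (B)
from \cite{Ch,DE}.

Now let $N>n_0$. The entries of species 0 in the lower row are discrete:
\[
\g_b=\la_b+\eta_b\si,\qquad \eta_b=\pm1\qquad(b\le n_0).
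\]
The kernel is $J(\la,\g)=e^{hx_N}K_1K_2\,J'J''$, where
\begin{equation}\label{J1}
J'=\prod_{\substack{a,c>n_0\\ a\not\sim c}}(\la_a-\g_c)
\prod_{s(c)=1,\ s(d)=2}\frac1{\si^2-\g_{cd}^2},
\end{equation}
\begin{equation}\label{J2}
J''=\prod_{\eta_b=-1}\Big(-\frac{\theta}{\theta_N}
\prod_{\eta_{b'}=1}\varphi_{bb'}(\la_{bb'})\Big)\;
\prod_{b\le n_0}\frac{\prod_{a>n_0}(\la_a-\la_b+\eta_b\ep_a'/2)}
{\prod_{c>n_0}(\g_c-\la_b-\eta_b\ep_c/2)}.
\end{equation}
Let $\mathcal D$ be the set of $\la$ for which there are real $\rho_1,\rho_2$
with
\begin{equation}\label{dom}
\begin{gathered}
|\Re\la_a-\rho_{s(a)}|<\si\quad(a>n_0),\qquad \rho_2-\rho_1>\si,\\
\rho_1+\si<\Re\la_b<\rho_2-\si\quad(b\le n_0).
\end{gathered}
\end{equation}

\begin{de}
For $\la\in\mathcal D$ and $x'=(x_1,\dots,x_{N-1})$, put
\begin{equation}\label{MB}
\psi_\la(x)=\sum_{\eta\in\{\pm1\}^{n_0}}\ \int\limits_{\Re\g_c=\rho_{s(c)}}
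J(\la,\g)\,\psi_\g(x')\prod_{c=n_0+1}^{N-1}\frac{d\g_c}{2\pi i}.
\end{equation}
\end{de}
The poles of $J''$ at $\la_{bb'}=0$ are simple, so they cancel in the symmetric
sum. Iterating (\ref{MB}) gives a formula over a full Gelfand-Zetlin pattern. Of
its $N(N-1)/2$ inner entries, $n_0(n_1+n_2)$ take two values and the others are
integrated.

Until the end of section 4 we assume that $N>n_0$ and that (A)--(C) hold for the
first $N-1$ particles.

\subsection{Difference relations for the kernel}

We set $J=0$ if, for some $b\le n_0$, the difference $\g_b-\la_b$ is an odd
multiple of $\si$ other than $\pm\si$. Put $v_a=\la_a+\ep_a/2$,
$w_c=\g_c+\si-\ep_c/2$, and
\begin{equation}\label{R}
R(v)=\prod_{a>n_0}\Big(1-\frac{\ep_a'}{v-v_a}\Big)
\prod_{c>n_0}\Big(1+\frac{\ep_c'}{v-w_c}\Big)
\prod_{\eta_b=-1}\Big(1+\frac{\om_1\om_2}{(v-v_b)(v-w_b)}\Big).
\end{equation}

\begin{prop}\label{kernel}
If all $\eta_b=\pm1$, then for $a\le N$ and $c\le N-1$
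\begin{align}
V_a(\la)J(\la+e_a,\g)&=-\frac{z_N}{\om_1\om_2}J(\la,\g)\Res_{v=v_a}R,\label{up}\\
V_c(\g-e_c)J(\la,\g-e_c)&=\frac{z_N}{\om_1\om_2}J(\la,\g)\Res_{v=w_c}R.\label{down}
\end{align}
If $\g_b=\la_b-3\si$ for some $b\le n_0$, then $v_b=w_b$, and the two left-hand
sides with $a=c=b$ are equal. In all cases
\begin{equation}\label{sum}
\sum_aV_a(\la)J(\la+e_a,\g)-\sum_cV_c(\g-e_c)J(\la,\g-e_c)
=\frac{z_N}{\ep_N}J(\la,\g).
\end{equation}
\end{prop}
\pf Divide the left-hand side of (\ref{up}) or (\ref{down}) by $J(\la,\g)$. The
exponential gives $e^{x_N}$, and each partner of the shifted entry gives a
rational factor. Let $u$ be the shifted entry minus the partner, where an index
$b\le n_0$ is always represented by $\la_b$. Partners with $\eta_b=1$ give the
factor 1.

Let the shifted entry have species 1 or 2 and parameters $\ep,\ep'$. Partners of
these two species give
\[
\renewcommand{\arraystretch}{2}
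\begin{array}{c|cccc}
&\text{like, upper}&\text{like, lower}&\text{unlike, upper}&\text{unlike, lower}\\
\hline
\la_a&-\dfrac{u-\ep'}u&-\dfrac{u+\si}{u+\ep-\si}&\dfrac{u-\si}{u+\ep-\si}&\dfrac{u+\ep}u\\
\g_c&-\dfrac{u-\si}{u-\ep+\si}&-\dfrac{u+\ep'}u&\dfrac{u-\ep}u&\dfrac{u+\si}{u-\ep+\si}
\end{array}
\]
A partner with $\eta_b=-1$ gives $1+\om_1\om_2/((u+\ep/2)^2-\si^2)$ in the first
row, and the same expression with $\ep'$ for $\ep$ in the second. The number of
minus signs is even exactly when the shifted entry has species $s(N)$. So these
signs turn $\theta_a$ or $\theta_c$ into $\theta_N$.

Let the shifted entry have index $b\le n_0$. If $\eta_b=1$, both sides vanish.
If $\eta_b=-1$, the constant factor is $-z_N/\om_0$. With $\ep,\ep'$ now
referring to the partner, the other factors are
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
&\la_a,\ a>n_0&\g_c,\ c>n_0&\eta_{b'}=-1\\ \hline
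\la_b&\dfrac{u-\ep-3\ep'/2}{u-\ep-\ep'/2}&\dfrac{u-\ep/2}{u-\ep/2-\ep'}&
\dfrac{(u-\om_1)(u-\om_2)}{u(u-2\si)}\\
\g_b&\dfrac{u-\ep'/2}{u+\ep'/2}&\dfrac{u+\ep/2+\ep'}{u+\ep/2}&
\dfrac{(u+\om_1)(u+\om_2)}{u(u+2\si)}
\end{array}
\]
Apart from the minus signs, each listed factor is the value of the partner's
factor in (\ref{R}) at the pole in question. Since $\ep\ep'=\om_1\om_2$ for
species 1 and 2, this proves (\ref{up}) and (\ref{down}).

If $\g_b=\la_b-3\si$, the two left-hand sides have the same constant and
exponential. In both, the factors involving $b$ are $\la_a-\la_b-\ep_a'/2$,
$(\g_c-\la_b+2\si+\ep_c/2)^{-1}$, $\varphi_{bb'}(\la_{bb'})$, and also
$\varphi_{bb'}(\la_{bb'}-2\si)$ when $\eta_{b'}=1$. Finally, the residues of $R$
add up to $-\ep_N'$, which gives (\ref{sum}). \epf

The substitution $(\la,\g,x,\theta)\to(-\la,-\g,-x,\theta^{-1})$ multiplies $J$
by a constant. Hence (\ref{sum}) also holds with $V^-$, opposite shifts and
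$z_N^{-1}$.

We call the poles of $J'J''$ in $\g$ {\it mixed}. They occur in pairs
$\g=\mu+e_c$, $\g=\mu+e_d$, where $c\not\sim d$ and $\mu\in\Pi_{cd}$. Here
$\mu_d=\la_d+\si$ if $d\le n_0$.

\begin{lem}\label{cancel}
Let $\Phi(\g)=J(\la,\g)\psi_\g(x')$. Then $\Phi(\mu+e_c)+\Phi(\mu+e_d)$ has no
pole along $\Pi_{cd}$.
\end{lem}
\pf By (\ref{down}),
\[
\Phi(\mu+e_c)=\frac{\om_1\om_2}{z_N\,r_c}\,J(\la,\mu)\,V_c(\mu)\psi_{\mu+e_c},
\]
where $r_c$ is the residue at $v=\mu_c+\ep_c/2+\si$ of $R$ formed with
$\g=\mu+e_c$. On $\Pi_{cd}$ this point $v$ is the same for $c$ and $d$. The
factors of $R$ belonging to $\g_c,\g_d$ contribute the same number to $r_c$ and
$r_d$. It is $2\si$ if $c,d>n_0$, and $\ep_c'$ if $d\le n_0$. So $r_c=r_d$ on
$\Pi_{cd}$. By (A) and (B) for $N-1$ particles, the simple poles of
$V_c\psi_{\mu+e_c}$ and $V_d\psi_{\mu+e_d}$ on $\Pi_{cd}$ cancel. \epf

\section{Analytic properties of the integral}

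Let $\|\cdot\|$ denote the maximum norm.

\begin{lem}\label{est}
Let $(\la,\g)$ be at distance at least $\delta\in(0,1]$ from the polar
hyperplanes of $J$. Then
\[
|J|\le C\delta^{-C}(1+|\la|+|\g|)^C\,|e^{hx_N}|\,
\exp\Big\{-\frac\pi{2\si}\big(\|\Im\g\|-\|\Im\la\|\big)_+\Big\}.
\]
The same holds for iterated residues of $J$ at simple poles, with $\delta$
referring to the remaining hyperplanes.
\end{lem}
\pf We use the reflection and Stirling formulas. For real $q$ they bound
$|\Gamma(q+u)\Gamma(q-u)|^{\pm1}$, in the whole plane away from its poles, by a
polynomial in $|u|$ times $e^{\mp\pi|\Im u|}$. Let $\alpha_a,\beta_c$ be the
imaginary parts of the entries of species $s$ in the two rows. The exponential
factor in the bound for $K_s$ is $e^{-\pi S/\om_s}$, where
\[
S=\sum_{a,c}|\alpha_a-\beta_c|-\sum_{a<a'}|\alpha_a-\alpha_{a'}|
-\sum_{c<c'}|\beta_c-\beta_{c'}|=\int_\RR D(y)\big(D(y)-l\big)\,dy .
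\]
Here $D(y)=\#\{\alpha_a>y\}-\#\{\beta_c>y\}$ and $l=n_s-m_s\in\{0,1\}$. The
integrand is non-negative. It is at least 1 if $\max\alpha<y<\max\beta$ or
$\min\beta<y<\min\alpha$. \epf

By this lemma and (\ref{growth}) for $N-1$ particles, the integral (\ref{MB})
converges absolutely. It is holomorphic for $\la\in\mathcal D$ and $x$ near
$\RR^N$, and does not depend on $\rho_1,\rho_2$. The symmetry and translation
rules in (A) follow from the form of $J$.

\begin{prop}\label{AB}
The function (\ref{MB}) has properties {\rm(A)} and {\rm(B)}.
\end{prop}
\pf {\it Difference equations.} Take $\Re\la_a$ close to
$\rho_{s(a)}-\ep_a/2$ for $a>n_0$, and let the real parts of different species be
far apart. Then the same contour serves for $\la$ and all $\la+e_a$. Multiply
(\ref{sum}) by $\psi_\g$, then sum and integrate over $\g$. In the $c$-th term
replace $\g$ by $\g+e_c$. For $c>n_0$ we must then move $\Re\g_c$ from
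$\rho_{s(c)}-\ep_c$ back to $\rho_{s(c)}$. No pole is met, because $\ep_c/2<\si$
and the poles of $V_c$ at $\g_{cc'}=0$, $c\sim c'$, are cancelled by zeros of
$J$. Property (B) for $N-1$ particles now gives $M^+\psi=p_1\psi$ on an open set.
The proof for $M^-$ is the mirror image.

{\it Meromorphic continuation.} For generic $\la\in\mathcal D$ move the lines of
species 1 to $\Re\g=-L$ and those of species 2 to $\Re\g=L$. The only poles
crossed are
\begin{equation}\label{poles}
\g_c=\la_a-\si-j\om_1\quad(s=1),\qquad \g_c=\la_a+\si+j\om_2\quad(s=2),
\end{equation}
with $s(a)=s(c)=s$ and $j\ge0$. We obtain a finite sum of terms in which each
variable is either integrated along its new line or frozen at one of these
poles. Two variables are never frozen at poles with the same $a$, since
$1/(\Gamma(u)\Gamma(-u))$ vanishes at the integers.

This expression makes sense for every generic $\la\in\CC^N$, provided that
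$L>\|\Re\la\|+4\si$ and the lines avoid the poles. By Cauchy's theorem it does
not depend on $L$. So it continues $\psi$ meromorphically, and (B) persists. The
possible poles are hyperplanes $\la_{ab}=\text{const}\in\RR$. The number of them
meeting a ball centred at 0 grows polynomially with the radius.

{\it Absence of poles.} A hyperplane with $a\not\sim b$ arises when two frozen
variables, or a frozen and a discrete one, reach a mixed pole. The singular terms
group into residues, at the poles (\ref{poles}), of the sums in Lemma
\ref{cancel}. By the choice of $L$, no non-zero member of such a pair is missing.
Hence the singularity cancels.

For $a,b\le n_0$ the only candidate is $\la_{ab}=0$, which was already excluded.
Let $a\sim b$ be of species 1 or 2, and let $q$ be the least modulus of a polar
value of $\la_{ab}$. By symmetry $\la_{ab}=q$ is polar. Holomorphy in
$\mathcal D$ gives $q\ge2\si>\ep_a$. Consider $M^+\psi=p_1\psi$ at a generic
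point of $\la_{ab}=q-\ep_a$. There $V_a\ne0$, and all terms except
$V_a\psi_{\la+e_a}$ are regular. So $\psi_{\la+e_a}$ is regular too, a
contradiction.

{\it The bound.} Choose $L\le\|\Re\la\|+C$ so that the lines keep a fixed
distance from the poles. Lemma \ref{est} gives (\ref{growth}) with an extra
factor $\delta^{-C}$, where $\delta$ is the distance from $\la$ to the above
hyperplanes. There is $r\in[1,2]$ such that $\delta^{-1}$ is polynomially bounded
on the circle $\la+\tau(1,2,\dots,N)$, $|\tau|=r$. The maximum principle removes
the extra factor. \epf

We next expand $\psi$ for large $x_N$. Write $\la=(\la',t)$, $\ep=\ep_N$,
$\ep'=\ep_N'$. Let $\n=(\n_1,\dots,\n_{N-1})$ have non-negative integer entries,
with $\n_b\le1$ for $b\le n_0$. Put $|\n|=\sum\n_c$, $\n e=\sum\n_ce_c$ and
$\g^\n=\la'+\si\mathbf 1+\n e$. Let $J_\n$ be $(-1)^{m_1+m_2}m_1!\,m_2!$ times
the iterated residue of $J$ at $\g^\n$. For $a\sim N$ define
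\begin{equation}\label{cfun}
\cf^\pm_a(\la)=\prod_{c\sim a,\ c\ne a}
\frac{\Gamma(\pm\la_{ac}/\ep)}{\Gamma(g_{s(a)}\pm\la_{ac}/\ep)}
\prod_{c\not\sim a}(\la_{ac}\mp\si_{ac}).
\end{equation}
At $\n=0$ the factors of (\ref{Ks})--(\ref{J2}) which do not contain $t$ cancel.
Collecting the factors which do contain $t$, we get
\begin{equation}\label{Jn}
J_\n=\cf_N^+(\la)\,e^{(t/\ep-\si\sum_{c<N}1/\ep_c)x_N}\,z_N^{-|\n|}A_\n(\la',t),
\end{equation}
\begin{equation}\label{An}
A_\n(\la',t)=B_\n(\la')\prod_{c<N}\ \prod_{j=0}^{\n_c-1}
\Big(1+\frac{\ep'}{\la_c+\si_{cN}+j\ep_c-t}\Big),\qquad B_0=1 .
\end{equation}
Here $B_\n$ is rational, independent of $t$ and $x$, and finite when the entries
of $\la'$ have distinct imaginary parts. Set
$Q(u)=\prod_{c<N}(1-uz_c)^{-2\si/\ep_c}$. By (\ref{G}) we have
$G\sum_\n J_\n\psi_{\g^\n}=\cf_N^+\,\mathcal S(\la',t)$, where
\begin{equation}\label{S}
\mathcal S(\la',t)=\frac{e^{tx_N/\ep}}{Q(1/z_N)}\sum_\n A_\n(\la',t)\,
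z_N^{-|\n|}\,\Psi_{\la'+\n e}(x').
\end{equation}
Let $\la\backslash a$ denote $\la$ with the $a$-th entry removed.

\begin{prop}\label{series}
Let the entries of $\la\in\mathcal D$ have distinct imaginary parts. For $x'$ in
a compact set without collisions and $x_N$ large enough,
\begin{equation}\label{exp}
\Psi_\la(x)=\sum_{a\sim N}\cf_a^+(\la)\,\mathcal S(\la\backslash a,\la_a).
\end{equation}
The series converge and may be differentiated termwise in $x$.
\end{prop}
\pf Move the lines of species 2 to $\Re\g=L+2\si$. Then move those of species 1,
one at a time, to $\Re\g=L$. Let $L\to\infty$ through values for which the lines
keep a fixed distance from the poles. Besides the poles $\la_a+\si+j\ep_a$, a
variable of species 1 crosses the mixed poles attached to discrete variables and
to frozen variables of species 2. By Lemma \ref{cancel} their residues cancel in
pairs, except for some with real part at least $L-C$. In these exceptional terms
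we move no further lines.

The terms in which all variables are frozen at the poles $\la_a+\si+j\ep_a$ are
partial sums of (\ref{exp}). In each other term one variable has real part at
least $L-C$, and all real parts lie in $[-C,L+C]$. There are polynomially many
terms. No small denominators occur, as the $\Im\la_a$ are distinct. By Lemma
\ref{est} and (\ref{growth}), the other terms add up to
$O(L^Ce^{CL-Lx_N/(2\si)})$ for fixed $x_N$, with $C$ independent of $x_N$. This
tends to zero when $x_N$ is large. The same bounds give geometric convergence of
the series in a complex neighbourhood of $x$. \epf

\section{Application to the deformed Sutherland model}

We first sum the series (\ref{S}) at $t=\infty$.

\begin{lem}\label{baxter}
As formal series in $u$,
$\ \sum_\n B_\n(\la')u^{|\n|}\Psi_{\la'+\n e}=Q(u)\Psi_{\la'}$.
\end{lem}
\pf Take the residues of (\ref{up}) and (\ref{down}) at $\g^\n$, for $a,c<N$.
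Divide by $J_0z_N^{1-|\n|}$ and let $t\to\infty$. The factor $\varphi_{aN}$ and
the ratio $\cf_N^+(\la+e_a)/\cf_N^+(\la)$ tend to 1. Writing $\n-a$ for $\n$ with
$\n_a$ lowered by one, we obtain
\[
V_a(\la')B_{\n-a}(\la'+e_a)=-\frac{B_\n(\la')}{\om_1\om_2}\Res_{v_a}R_\infty,\qquad
V_c(\g^\n-e_c)B_{\n-c}(\la')=\frac{B_\n(\la')}{\om_1\om_2}\Res_{w_c}R_\infty .
\]
Here $R_\infty$ is (\ref{R}) without the factor $a=N$, and $B_\n=0$ outside the
range of $\n$. Expansion at infinity gives
$R_\infty=1+\om_1\om_2|\n|v^{-2}+O(v^{-3})$.

Multiply the two relations by $v_a$ and $w_c$, sum, and subtract. The terms with
$\n_b=2$, $b\le n_0$, cancel by Proposition \ref{kernel}. The result is an
identity of difference operators in $\la'$:
\[
k\,\mathcal B_k=\mathcal B_{k-1}(M'+2\si M^+)-M'\mathcal B_{k-1},
\]
where $\mathcal B_k=\sum_{|\n|=k}B_\n\prod_cT_c^{\n_c}$ and
$M'=\sum_a(\la_a+\ep_a/2)V_aT_a$.

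By (B) and (C) for $N-1$ particles, $M'\Psi=X\Psi$, where
$X=\frac12[H,p_1]=\sum_{c<N}z_c(\partial_{x_c}+\frac12)$. By induction on $k$ it
follows that $\mathcal B_k\Psi=Q_k\Psi$, with functions $Q_k(x')$ given by
\[
Q_0=1,\qquad kQ_k=\Big(\sum_{c<N}z_c\partial_{x_c}+2\si p_1\Big)Q_{k-1}.
\]
The Taylor coefficients of $Q(u)$ satisfy this recursion, as one sees by
differentiating $\log Q$. \epf

\begin{te}\label{main}
Let $\om_1,\om_2>0$ and $n_0,n_1,n_2\ge0$ be arbitrary. The integral (\ref{MB})
converges absolutely and extends to an entire function of $\la$, not identically
zero. It is real-analytic on $\RR^N$ and symmetric in the coordinates of each
species. Away from collisions, the function $\Psi_\la=G\psi_\la$ satisfies
\[
H\Psi_\la=\sum_{a=1}^N\frac{\la_a^2}{\ep_a}\,\Psi_\la,\qquad
M^\pm\Psi_\la=\sum_{a=1}^N\frac{z_a^{\pm1}}{\ep_a}\,\Psi_\la .
\]
\end{te}
\pf To complete the induction it remains to prove (C). By Proposition
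\ref{series} and analyticity in $x$ and $\la$, it is enough to show that $H-E$
annihilates $\mathcal S(\la',t)$ as a formal series in $u=1/z_N$. Throughout, the
entries of $\la'$ have distinct imaginary parts. Write
\[
(H-E(\la',t))\,\mathcal S(\la',t)=e^{tx_N/\ep}\sum_{k\ge0}u^kU_k(\la',t;x').
\]
By (\ref{An}) each $U_k$ is rational in $t$.

{\it Behaviour at infinity.} We have $A_\n=B_\n(1-\ep'|\n|/t+O(t^{-2}))$. Lemma
\ref{baxter} therefore gives, coefficientwise in $u$,
\[
\mathcal S=e^{tx_N/\ep}\Big\{\Big(1-\frac{\ep'}t\sum_{c<N}\frac{2\si}{\ep_c}\,
\frac{z_c}{z_N-z_c}\Big)\Psi_{\la'}+O(t^{-2})\Big\}.
\]
Apply $H-E$ and use (C) for $N-1$ particles. Only the term $2t\partial_{x_N}$ and
the interaction with particle $N$ survive as $t\to\infty$. They give
\[
\sum_{c<N}\Big(\frac{4\si\ep'}{\ep_c}+\frac{2\kappa}{\ep_c\ep}\Big)
\frac{z_cz_N}{(z_N-z_c)^2}\,\Psi_{\la'}=0,
\]
because $\kappa=-2\si\ep\ep'$. Thus $U_k\to0$ as $t\to\infty$.

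{\it Poles.} If $c\not\sim N$, then either $\n_c\le1$, or $\ep_c=\ep'$ and the
product over $j$ in (\ref{An}) telescopes. So the poles of $\mathcal S$ in $t$
are simple and lie at
\[
t_0=\la_c+j\ep\quad(c\sim N,\ j\ge1),\qquad\quad
t_0=\la_c+\si_{cN}\quad(c\not\sim N).
\]
In the second case put $j=1$. In both cases put
$\tilde\la=(\la'+je_c,\,t_0-j\ep)$. Then $E(\tilde\la)=E(\la',t_0)$, and
$\mathcal S$ is regular at $\tilde\la$. We claim that
\begin{equation}\label{res}
\Res_{t=t_0}\mathcal S(\la',t)=\text{const}\cdot\mathcal S(\tilde\la),
\end{equation}
with a constant independent of $x$.

Let $c\sim N$. Only the terms with $\n_c\ge j$ are singular. For these, the poles
$\g_c=\la_c+\si+\n_c\ep$ and $\g_c=t+\si+(\n_c-j)\ep$ of $J$ merge at $t=t_0$, and
the sum of their residues is regular. By the symmetry of $J$ in $\la$, the
residues at the second pole form the series $\cf_N^+\mathcal S$ with $\la_c$ and
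$t$ exchanged. In that series only the factor $\cf_N^+$ can be singular at $t_0$.
Since $\cf_N^+(\la',t_0)$ is finite and non-zero, (\ref{res}) follows.

Let $c\not\sim N$. Then $(\la',t_0)=\mu+e_N$ and $\tilde\la=\mu+e_c$ with
$\mu\in\Pi_{cN}$. Only two terms of (\ref{sum}) have poles on $\Pi_{cN}$, so
their residues cancel. Hence $J(\mu+e_N,\g)=\text{const}\cdot J(\mu+e_c,\g)$ for
all $\g$. Take residues at $\g^\n$ in this identity. As $\cf_N^+(\la',t)$ has a
simple zero at $t_0$, we again get (\ref{res}).

By (\ref{res}), the residue of $U_k$ at $t_0$ is a multiple of
$U_{k-j}(\tilde\la;x')$, and is zero if $k<j$. By induction on $k$, the function
$U_k$ has no poles. It vanishes at infinity, so $U_k=0$. This proves (C).

{\it Symmetry.} Let $a\sim b$ and $y=x_a-x_b$. The operator $G^{-1}HG$ commutes
with the exchange of $x_a$ and $x_b$. So the part of $\psi_\la$ which is odd in
$y$ is an analytic eigenfunction. If it were non-zero, its order $m\ge1$ in $y$
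would satisfy the indicial equation $m(m-1+2g_{s(a)})=0$. This is impossible.
Finally, $\psi\not\equiv0$ by induction, since the leading exponentials in
(\ref{exp}) have distinct imaginary exponents. \epf

\begin{ex}\rm
Let $N=2$ and let the particles be unlike. If the first has species 0, then
(\ref{MB}) is a sum of two terms. Otherwise it reduces to Barnes' integral for
$(2\cosh\frac{x_1-x_2}2)^{-g_1}$ and its derivative. In both cases
\[
\Psi_\la(x)=e^{\la_1x_1/\ep_1+\la_2x_2/\ep_2}
\Big(\la_2-\la_1-\frac{\ep_1+\ep_2}2\,\frac{z_2+z_1}{z_2-z_1}\Big).
\]
\end{ex}

\begin{ex}\rm
For $n_2=0$, $\theta=1$ and $g_0=1/g_1$ we get a regular symmetric eigenfunction
of the operator of type $\mathfrak{gl}(n_0|n_1)$ from \cite{S,SV}, for every
$\la$. For $n_0=0$, the operator $-H$ is a real Schr\"odinger operator with two
positive masses of arbitrary ratio. Like particles repel through $\sinh^{-2}$,
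unlike particles attract through $\cosh^{-2}$, and $\psi$ is an $N(N-1)/2$-fold
Mellin-Barnes integral.
\end{ex}

\section{The inversion formula}

Let $\theta\ne\pm1$, so that unlike particles never collide. Let $\Omega$ be the
set of $x\in\RR^N$ such that $x_a<x_{a+1}$ whenever $a\sim a+1$. Denote by
$\Psi^*_\la(x)$ the function $\Psi_\la(-x)$ with $\theta$ replaced by
$\theta^{-1}$. It is an eigenfunction of the same operator $H$, with eigenvalue
$E(\la)$. Put
\[
W(\la)=\prod_{a\sim b,\ a\ne b}
\frac{\Gamma(g_{s(a)}+\la_{ab}/\ep_a)}{\Gamma(\la_{ab}/\ep_a)}
\prod_{a\not\sim b,\ a<b}\frac1{\la_{ab}^2-\si_{ab}^2},\qquad
dm=\frac{W(\la)}{n_0!\,n_1!\,n_2!}\prod_a\frac{d\la_a}{2\pi i|\ep_a|}.
\]
Fix $\rho>10\si$ and take $\rho_0=0$, $\rho_1=-\rho$, $\rho_2=\rho$. Let
$\mathcal C$ be the contour $\Re\la_a=\rho_{s(a)}$. Shifted contours of this kind
are used for Baker-Akhiezer functions in \cite{CE}.

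\begin{te}\label{inv}
For $f\in C_c^\infty(\Omega)$ and $x\in\Omega$,
\[
f(x)=\int_{\mathcal C}\hat f(\la)\Psi_\la(x)\,dm,\qquad
\hat f(\la)=\int_\Omega f(y)\Psi_\la^*(y)\,dy .
\]
The integral over $\mathcal C$ converges absolutely.
\end{te}
\pf For $N=n_0$ this is the inversion formula of \cite{O}. Let $N>n_0$. Put
$\check f=\int f\Psi_\la\,dx$ and
$\langle f_1,f_2\rangle=\int_{\mathcal C}\hat f_1\check f_2\,dm$. As in \cite{O},
we show first that this form is local, and then that it is a multiple of
$\int f_1f_2\,dx$.

{\it Decay.} Let $\nu=(\la_1,\dots,\la_{n_0})$. Integrate (\ref{base}) against a
test function supported in a fixed compact set away from the walls. By (C) and
integration by parts, the bound (\ref{growth}) gains a factor $(1+|\nu|)^{-k}$ for
any $k$. The constant in front depends on $k$ and on finitely many derivatives of
the test function. The recursion (\ref{MB}) is linear and changes $\nu$ by bounded
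amounts, so the estimates of section 3 inherit this factor. Replacing $f$ by
$H^kf$ gains $(1+|E(\la)|)^{-k}$ as well. For bounded $\Re\la$ one has
$|\la|^2\le C(1+|E(\la)|+|\nu|^2)$. Hence $\hat f$ and $\check f$ decay there
faster than any power. Since $W$ grows polynomially, the form has a distribution
kernel on $\Omega\times\Omega$.

{\it Locality.} By (C), the operator $H$ is symmetric for this form. So is
multiplication by $p_1$. To see this, apply (B) to $\Psi$ and $\Psi^*$, and use
\[
W(\la)\prod_{b\ne a}\varphi_{ab}(\la_{ab})
=W(\la+e_a)\prod_{b\ne a}\varphi_{ab}(-\la_{ab}-\ep_a).
\]
The required shift from $\mathcal C$ to $\mathcal C-e_a$ meets no poles. Indeed,
unlike variables stay far apart, and a like pair contributes
$\Gamma(g_s+1+y)\Gamma(g_s-y)/(\Gamma(1+y)\Gamma(-y))$, where $y=\la_{ab}/\ep_a$
and $-1\le\Re y\le0$.

Since $[[H,p_1],p_k]=2kp_{k+1}$, all $p_k$ with $k\ge1$ are symmetric. These
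functions separate the points of $\Omega$, and the Jacobian of $p_1,\dots,p_N$
does not vanish. The kernel is annihilated by all $p_k(x)-p_k(y)$, so it equals
$b(x)\delta(x-y)$ for a distribution $b$. The symmetry of $H$ gives
$\partial_{x_a}b=0$ for all $a$. Thus $b$ is a constant.

{\it The constant.} Let $\la\in\mathcal C$ and
$\Delta=\prod_{a<b,\,a\sim b}\la_{ab}\ne0$. Move all lines in (\ref{MB}) to the
right, or all to the left, by slightly more than $\si$. Only the first poles
$\la_a\pm\si$ are crossed. Each resulting term contains each small denominator
$\la_{ab}$ at most once. By Lemma \ref{est}, for some $\delta>0$ and
$x_N\to\pm\infty$,
\begin{equation}\label{as}
\Psi_\la=\sum_{a\sim N}\cf_a^\pm e^{\la_ax_N/\ep}\Psi_{\la\backslash a}(x')
+O\Big(e^{\rho_{s(N)}x_N/\ep-\delta|x_N|}\,\frac{(1+|\la|)^C}{|\Delta|}\Big),
\end{equation}
locally uniformly in $x'$.

Take real non-zero test functions $f_0(x')$ and $\chi(x_N)$, and put
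$f_L=f_0(x')\chi(x_N-L)$. The coefficients of $H$ and their derivatives are
bounded on the support of $f_L$ as $L\to+\infty$. Apply the decay argument to the
terms which produced (\ref{as}). It gives
$|\hat f_L\check f_L|\le C_k(1+|\la|)^{-k}|\Delta|^{-2}$ for every $k$, uniformly
in $L$, and the same bound for the product of the leading parts. Also
$|W|\le C(1+|\la|)^C|\Delta|^2$.

By dominated convergence we may therefore replace $\Psi$ and $\Psi^*$ in
$\langle f_L,f_L\rangle$ by their leading parts. The products of terms with
different $a$ tend to zero by the Riemann-Lebesgue lemma. For the $n_{s(N)}$
diagonal terms use $W(\la)\cf_a^+\cf_a^-=W(\la\backslash a)$. Fourier inversion in
$\la_a$ and the theorem for $N-1$ particles give
$\langle f_L,f_L\rangle\to\int f_0^2\int\chi^2$. Hence $b=1$. \epf

\section{Connection with the affine Yangian}

The operators $M^\pm$ have the form of generators of the affine Yangian of
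$\mathfrak{gl}(1)$ acting in a tensor product of vector representations \cite{T}.
The usual commutator relation between these generators yields the higher
integrals of motion (compare \cite{GR}). We verify it directly. Put
\[
D_k=\big[p_{-1},(\tfrac12\operatorname{ad}H)^kp_1\big],\qquad
Y_b(v)=1+\frac{\kappa}{\ep_b(v^2-\ep_b^2/4)} .
\]

\begin{prop}
The differential operators $D_k$ commute with each other and with $H$, and
\[
D_k\Psi_\la=\Big(\frac1{2\pi i\kappa}\oint v^k\prod_{b=1}^NY_b(v-\la_b)\,dv\Big)\Psi_\la,
\]
where the contour is a large circle. The eigenvalues for $k=2,\dots,N+1$ are
algebraically independent.
\end{prop}
\pf By (B) and (C), $D_k\Psi=[M_k,M^-]\Psi$, where
$M_k=\sum_a(\la_a+\ep_a/2)^kV_aT_a$. The terms with $T_aT_b^{-1}$, $a\ne b$,
cancel because
$\varphi_{ab}(u)\varphi_{ba}(u+\ep_a)=\varphi_{ba}(u)\varphi_{ab}(u+\ep_b)$.
The remaining terms are the residues of the integral at $v=\la_a\pm\ep_a/2$, since
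\[
\varphi_{ab}(u)\varphi_{ab}(-u-\ep_a)=Y_b(u+\ep_a/2),\qquad
\Res_{v=\pm\ep_a/2}Y_a=\pm\kappa/\ep_a^2 .
\]
The top-degree part of the eigenvalue is $k\sum_a\la_a^{k-1}/\ep_a$, which gives
the independence. A commutator of two of the operators annihilates all
$\Psi_\la$, so it is zero by Theorem \ref{inv}. As its coefficients are rational
in $z$, this holds for every $\theta$. \epf

\end{document}
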